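\documentclass[10pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\Err}{\mathrm{Err}}
\newcommand{\wt}{\widetilde}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{remark}[definition]{Remark}

\title{\Large\textbf{A short proof of convergence of the tamed Euler scheme for the stochastic heat equation with a distributional reaction term}}
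\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gouden\`ege, Haress and Richard bounded the strong error of a tamed Euler finite-difference scheme for the stochastic heat equation whose reaction term is a distribution in a Besov space. We give a short proof of their theorem, in both the sub-critical case and the limit case. The proof also gives a sharper bound: for a suitable mollification and a $\frac12$-H\"older initial condition, the rate of convergence is arbitrarily close to $\frac12$ in space and $\frac14$ in time, even when the reaction term is a finite measure.

The reaction term is split into Littlewood-Paley blocks, and each block is conditioned at a time lag adapted to its frequency. No sewing lemma and no a priori estimate on the scheme are needed.
\end{abstract}

\noindent\textit{\textbf{Keywords and phrases:} finite differences for SPDEs, regularisation by noise, Littlewood-Paley blocks.}

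\medskip
\noindent\textbf{MSC2020 subject classification:} 65C30, 60H15, 60H50.

\section{Introduction}

For reaction-diffusion equations driven by space-time white noise, the error analysis of fully discrete schemes starts with Gy\"ongy \cite{Gyongy}. He obtained the strong rates $1/2$ in space and $1/4$ in time for Lipschitz drifts, and Davie and Gaines \cite{DavieGaines} found matching lower bounds. Butkovsky, Dareiotis and Gerencs\'er \cite{BDG} reached the same rates, up to an arbitrarily small loss, for bounded measurable drifts. Their main tool was the Stochastic Sewing Lemma of L\^e \cite{Le}.

We are concerned with the equation
\begin{equation}\label{eq:spde}
\partial_t u=\Delta u+b(u)+\xi\quad\text{on }(0,1]\times\T,\qquad u_0=\psi_0,
\end{equation}
where $\T=\R/\Z$, $\xi$ is a space-time white noise and $b$ is a distribution in $\B^\gamma_p=\B^\gamma_{p,\infty}(\R)$. Athreya, Butkovsky, L\^e and Mytnik \cite{ABLM} proved that it is well posed when $\gamma-1/p\ge-1$ and $\gamma>-1$. In this whole regime, Gouden\`ege, Haress and Richard \cite{GHR} estimated the strong error of the explicit finite-difference scheme with space step $(2n)^{-1}$ and mollified drift $b^k$. In the sub-critical case $\gamma-1/p>-1$ their bound is a constant times
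\begin{equation}\label{eq:GHRbound}
\|b-b^k\|_{\B_p^{\gamma-1}}+(1+\|b^k\|_\infty)\,n^{-\frac12+\varepsilon}+(1+\|b^k\|_\infty)\|b^k\|_{\cC^1}\,n^{-1+\varepsilon}.
\end{equation}
In the limit case $\gamma-1/p=-1$ it is a non-explicit power of a similar quantity. Their proof, the only one we know of, rests on nine stochastic sewing arguments, an a priori estimate on the scheme and a logarithmic Gr\"onwall lemma.

The purpose of this paper is to prove their theorem (Theorem~\ref{thm:GHR} below) without these tools. The existence of the solution is part of the statement. Beyond it, we use only textbook results: basic estimates on Littlewood-Paley blocks, Burkholder's inequality, the Hardy-Littlewood maximal inequality and the local central limit theorem. The bound we obtain, Theorem~\ref{thm:sharp}, is stronger than \eqref{eq:GHRbound}.

\medskip

Here is the idea. Consider a Littlewood-Paley block $f_\lambda$ of the drift, of frequency $\lambda$. During a time $\delta$, the solution receives an independent Gaussian increment of size $\delta^{1/4}$ and a drift increment of size $\delta^{3/4}$. If $\delta$ is slightly larger than $\lambda^{-4}$, the Gaussian increment averages $f_\lambda$ out. The conditional expectation of $f_\lambda(u_r)$ given the past at time $r-\delta$ is then due to the drift increment alone, and is small. What remains of $\int f_\lambda(u_r)\,dr$ is a sum of martingale differences. The same reasoning applies to the difference between the solution and the scheme as long as $\lambda\le\sqrt n$, and the higher frequencies contribute little.

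In the sub-critical case, the resulting bounds decay like a power of $\lambda$ and can be summed. In the limit case they just fail to decay, but $p$ is finite. A second conditioning, at the much longer lag $\lambda^{-2}$, then restores a power decay. One linear Gr\"onwall argument concludes in both cases.

\smallskip

Several ingredients come from earlier work. Closing the estimate in a H\"older seminorm of the mild error follows \cite{ABLM,BDG,GHR}. Lemma~\ref{lem:linear} is a form of \cite[Lemma 5.2]{ABLM}, which we reprove. Lemma~\ref{lem:lag} is a single-scale instance of the martingale decomposition behind \cite{Davie,Le}. Freezing an equation over a short lag, tuned to the scale of a test function, is the method of Fournier and Printems \cite{FP} and Debussche and Romito \cite{DR} for densities. Averaging along irregular paths was studied frequency by frequency by Catellier and Gubinelli \cite{CG}, and maximal functions enter stability estimates as in Crippa and De Lellis \cite{CDL}. Finally, the randomness of the more distant past is also used to exploit $p<\infty$ in \cite{ABLM} and, for fractional SDEs, by Butkovsky, L\^e and Matsuda \cite{BLM}.

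\paragraph{Organisation of the paper.}
Section~\ref{sec:framework} contains the definitions and the results. In Section~\ref{sec:conv}, the error is split into three terms and the results are deduced from a bound on each. These bounds are proven in Sections~\ref{sec:cont}, \ref{sec:disc} and \ref{sec:comb}. Appendix~\ref{app} contains a martingale inequality and a comparison of heat kernels.

\section{Framework and results}\label{sec:framework}

\subsection{Notations and definitions}

\begin{itemize}
\item The white noise $\xi$ is adapted to a complete filtration $(\cF_t)_{t\in[0,1]}$, and its restriction to $\T\times(t,1]$ is independent of $\cF_t$. We write $\EE^s=\EE[\,\cdot\,|\cF_s]$ and
\[
\|X\|_{L^m|s}=\big\|(\EE^s|X|^m)^{1/m}\big\|_{L^\infty}.
\]
This is the supremum of the $L^m$ norms of $X$ under $\PP(\cdot\,|F)$, over $F\in\cF_s$ with $\PP(F)>0$. Hence it dominates $\|X\|_{L^m}$, is nondecreasing in $s$, and obeys Fatou's lemma.

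\item $P_t=e^{t\Delta}$ is the heat semigroup on $\T$ and $p_t(x,y)$ its kernel. For a random field $V$, we set
\[
\cI_{s,t}[V](x)=\int_s^tP_{t-r}V_r(x)\,dr .
\]
On $\R$, $G_\sigma$ is the convolution with the centred Gaussian law of variance $\sigma$, and $\|\varphi\|_{\cC^1}=\|\varphi\|_\infty+\|\varphi'\|_\infty$.

\item The letter $\lambda$ ranges over $\{1,2,4,\dots\}$. For $\lambda=2^{j+1}$, $\varphi_\lambda$ is the $j$-th nonhomogeneous Littlewood-Paley block of $\varphi$, and $\|\varphi\|_{\B^\gamma_p}=\sup_\lambda\lambda^\gamma\|\varphi_\lambda\|_{L^p(\R)}$. The partial sums of $\sum_\lambda\varphi_\lambda$ are convolutions of $\varphi$ with an approximate identity bounded in $L^1(\R)$, and $(\varphi_\lambda)_{\lambda'}=0$ unless $\lambda'/\lambda\in[\frac12,2]$. By \cite[Lemmas 2.1 and 2.4]{BCD}, for $1\le p\le q\le\infty$, $0\le i\le3$ and $\sigma\ge0$,
\begin{align}
\|\varphi_\lambda^{(i)}\|_{L^q(\R)}&\le C\lambda^{i+\frac1p-\frac1q}\|\varphi_\lambda\|_{L^p(\R)},\label{eq:bernstein}\\
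\|G_\sigma\varphi_\lambda^{(i)}\|_\infty&\le C\lambda^i e^{-\kappa\lambda^2(\sigma\wedge1)}\|\varphi_\lambda\|_\infty .\label{eq:damping}
\end{align}
(For $\lambda=1$, \eqref{eq:damping} follows from \eqref{eq:bernstein}.) In particular $\B^\gamma_p\hookrightarrow\B^{\gamma-1/p}_\infty$.

\item $C$ and $\kappa$ are positive constants, respectively large and small, whose values may vary. They depend only on the parameters listed in the theorem being proven, and never on $n$, $k$ or $\lambda$.
\end{itemize}

\subsection{Definition of solutions and the numerical scheme}

Throughout, $b\in\B^\gamma_p$ with $p\in[1,\infty]$ and
\begin{equation}\label{H1}
-1\le\beta:=\gamma-\tfrac1p<0,\qquad\gamma>-1.\tag{H1}
\end{equation}
The case $\beta>-1$ is the \emph{sub-critical case}. The case $\beta=-1$ is the \emph{limit case}, and there \eqref{H1} forces $p<\infty$. A sequence $(b^k)$ in $\cC_b^\infty(\R)$ converges to $b$ in $\B_p^{\gamma-}$ if it is bounded in $\B^\gamma_p$ and converges to $b$ in $\B^{\gamma'}_p$ for all $\gamma'<\gamma$. Let $O_t(x)=\int_0^t\int_\T p_{t-r}(x,y)\,\xi(dy,dr)$ be the Ornstein-Uhlenbeck process.

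\begin{definition}\label{def:sol}
A strong solution of \eqref{eq:spde} is a continuous process $u_t=P_t\psi_0+v_t+O_t$, adapted to the filtration of $\xi$, such that $\sup_{t,x}|\cI_{0,t}[b^k(u)](x)-v_t(x)|\to0$ in probability whenever $b^k\to b$ in $\B_p^{\gamma-}$.
\end{definition}

Set $D_{s,t}=v_t-P_{t-s}v_s$. By \cite[Theorems 2.6 and 2.10]{ABLM}, there is a unique strong solution such that
\begin{equation}\label{eq:class}
\sup_{0\le s<t\le1,\ x\in\T}\frac{\|D_{s,t}(x)\|_{L^m|s}}{(t-s)^{3/4}}<\infty\qquad\text{for all }m\ge2,
\end{equation}
and $u$ always denotes this solution.

Fix $c\in(0,\frac12)$. For $n\ge1$, let $h=c(2n)^{-2}$ and $\T_n=(2n)^{-1}\Z/\Z$. Let $t_h$ and $x_n$ be $t$ and $x$ rounded down to $h\N$ and $\T_n$. On the grid, the scheme starts from $\psi_0$ and is given by
\[
u^{n,k}_{t+h}(x)=u^{n,k}_t(x)+h\Delta_nu^{n,k}_t(x)+h\,b^k(u^{n,k}_t(x))+2n\,\xi\big([x,x+\tfrac1{2n}]\times[t,t+h]\big),
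\]
where $\Delta_n\varphi(x)=(2n)^2\big(\varphi(x+\frac1{2n})-2\varphi(x)+\varphi(x-\frac1{2n})\big)$.

Let $(S_i)$ be the random walk on $\Z$ started at $0$, whose steps are $-1,0,1$ with probabilities $c,1-2c,c$. For $x\in\T_n$, set $p^n_{ih}(x,y)=2n\,\PP(x+\frac{S_i}{2n}=y_n\text{ in }\T)$, and extend $p^n_t(x,y)$ by linear interpolation in $t$ and in $x$. This is the discrete heat kernel of \cite[Section 2.1]{BDG}; note that $p^n_t(x,\cdot)$ is a probability density bounded by $2n$. With $P^n_t\varphi(x)=\int_\T p^n_t(x,y)\varphi(y_n)\,dy$, iterating the scheme gives, on the grid,
\begin{equation}\label{eq:mild}
u^{n,k}_t(x)=P^n_t\psi_0(x)+\int_0^t\!\!\int_\T p^n_{(t-r)_h}(x,y)\,\Big[b^k\big(u^{n,k}_{r_h}(y_n)\big)\,dy\,dr+\xi(dy,dr)\Big].
\end{equation}
As in \cite{BDG,GHR}, this formula defines $u^{n,k}$ on all of $[0,1]\times\T$.

\subsection{Main results}

Assume \eqref{H1}. Let $m\in[2,\infty)$, $\varepsilon\in(0,\frac12)$, $\psi_0\in\cC^{\frac12-\varepsilon}(\T)$, and let $b^k\to b$ in $\B_p^{\gamma-}$. Let $B$ be a common bound on $\|b\|_{\B^\gamma_p}$ and all the $\|b^k\|_{\B^\gamma_p}$; with the normalisation of \cite{GHR}, one can take $B=\|b\|_{\B^\gamma_p}$. Set
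\[
\Err(n,k)=\sup_{t\in[0,1],\,x\in\T}\|u_t(x)-u^{n,k}_t(x)\|_{L^m}.
\]
All constants below may depend on $c,m,p,\gamma,\varepsilon,B$ and $\|\psi_0\|_{\cC^{1/2-\varepsilon}}$. Any further dependence is stated.

\begin{theorem}[{\cite[Theorem 2.7]{GHR}}]\label{thm:GHR}
\leavevmode
\begin{enumerate}
\item[(a)] \underline{The sub-critical case}: for all $n$ and $k$,
\[
\Err(n,k)\le C\Big(\|b-b^k\|_{\B_p^{\gamma-1}}+(1+\|b^k\|_\infty)n^{-\frac12+\varepsilon}+(1+\|b^k\|_\infty)\|b^k\|_{\cC^1}n^{-1+\varepsilon}\Big).
\]
\item[(b)] \underline{The limit case}: let $\vartheta\in(0,1)$, and let $\mathcal D$ be a set of pairs $(n,k)$ such that
\begin{equation}\label{H2}
\sup_{(n,k)\in\mathcal D}\big(\|b^k\|_\infty n^{-\frac12+\varepsilon}+\|b^k\|_{\cC^1}n^{-1}\big)<\infty.\tag{H2}
\end{equation}
Then, with $C$ depending also on $\vartheta$ and on this supremum, for all $(n,k)\in\mathcal D$,
\begin{align*}
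\Err(n,k)\le C\Big(&\|b-b^k\|_{\B_p^{\gamma-1}}\big(1+\big|\log\|b-b^k\|_{\B_p^{\gamma-1}}\big|\big)\\
&+(1+\|b^k\|_\infty)n^{-\frac12+\varepsilon}+(1+\|b^k\|_\infty)\|b^k\|_{\cC^1}n^{-1+\varepsilon}\Big)^{\vartheta}.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{remark}
In \cite{GHR}, part (b) is stated for $\vartheta<e^{-\mathbf M}$, where $\mathbf M>0$ is a non-explicit constant, and the dependence of $C$ on \eqref{H2} is left implicit. Here every $\vartheta<1$ is allowed.
\end{remark}

Both parts follow from a single estimate.

\begin{theorem}\label{thm:sharp}
Let $\theta\in(0,1)$. Set $\theta'=0$ in the sub-critical case and $\theta'=\theta$ in the limit case. With $C$ depending also on $\theta$, for all $n$ and $k$,
\[
\Err(n,k)\le C\Big(\|b-b^k\|_{\B_\infty^{-2+\theta}}+n^{-\frac12+\varepsilon+\theta'}+\|b^k\|_\infty n^{-1+\theta}+\|b^k\|_\infty\|b^k\|_{\cC^1}n^{-2+\theta}\Big).
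\]
\end{theorem}

\begin{corollary}\label{cor:rate}
Let $b^k=G_{1/k}b$ and $\theta\in(0,\varepsilon]$. Then $\Err(n,n)\le Cn^{-\frac12+\varepsilon+\theta'}$, with $\theta'$ and $C$ as in Theorem~\ref{thm:sharp}.
\end{corollary}

\subsection{Discussion on the rate of convergence}

In the sub-critical case, optimising \eqref{eq:GHRbound} gives the rate $\frac1{2(1-\beta)}$ up to a small loss, and \cite[Section 2.4]{GHR} shows that this bound cannot give more. Corollary~\ref{cor:rate} does better because, in Theorem~\ref{thm:sharp}, $n^{-1/2+\varepsilon}$ is no longer multiplied by $\|b^k\|_\infty$. The corollary covers finite signed measures, which belong to $\B^0_1$. The exponent $1/2$ cannot be exceeded in general, already for $b=0$ \cite{DavieGaines}.

\section{Convergence of the tamed Euler finite-difference scheme}\label{sec:conv}

Fix $n$, $k$ and $\theta$, and write $f=b^k$, $N=\|f\|_\infty$, $L=\|f\|_{\cC^1}$ and $Y_t(x)=u^{n,k}_{t_h}(x_n)$. We may assume that $m\ge4$. By \eqref{eq:bernstein},
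\begin{equation}\label{eq:blocks}
\|f_\lambda\|_\infty\le C\lambda^{-\beta}\le C\lambda.
\end{equation}
Set $\rho=1+\beta$ in the sub-critical case and $\rho=\frac1{2(p\vee m)}$ in the limit case. Thus $\rho\in(0,1)$. Define
\[
\eta=\min\Big\{\frac\rho{11},\frac\varepsilon2,\frac\theta8\Big\},\qquad
\Theta=n^{-\frac12+\varepsilon}+Nn^{-1+3\eta}+NL\,n^{-2+2\eta}.
\]

\subsection{Organisation of the proofs of the main results}

The error is measured by
\[
\cE_{s,t}=D_{s,t}-\cI_{s,t}[f(Y)],\qquad
H(T)=\sup_{0\le s<t\le T,\ x\in\T}\frac{\|\cE_{s,t}(x)\|_{L^m}}{(t-s)^{\frac12+\eta}},\qquad H(0)=0.
\]
By \eqref{eq:class} and the boundedness of $f$, $H(1)$ is finite. For $s\le r\le t$, the semigroup property gives
\begin{equation}\label{eq:chen}
D_{s,t}=P_{t-r}D_{s,r}+D_{r,t},\qquad\cE_{s,t}=P_{t-r}\cE_{s,r}+\cE_{r,t}.
\end{equation}

For $s\le t$, split the solution and the scheme into a past, a noise increment and a drift increment:
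\[
u_t=A_{s,t}+W_{s,t}+D_{s,t},\qquad Y_t=\wt A_{s,t}+\wt W_{s,t}+\wt D_{s,t}.
\]
Here $A_{s,t}=P_{t-s}u_s$ and $W_{s,t}(x)=\int_s^t\int_\T p_{t-r}(x,y)\,\xi(dy,dr)$. The terms $\wt W_{s,t}(x)$ and $\wt D_{s,t}(x)$ are the integrals over $(r,y)\in[s,t]\times\T$ of the kernel $\mathbf 1_{r<t_h}\,p^n_{(t_h-r)_h}(x_n,y)$ against $\xi(dy,dr)$ and $f(Y_r(y))\,dy\,dr$ respectively. The term $\wt A_{s,t}$ is the remainder. We use the following facts.
\begin{itemize}
\item $A_{s,t}$ and $\wt A_{s,t}$ are $\cF_s$-measurable, the latter by \eqref{eq:mild}.
\item $|\wt D_{s,t}|\le N(t-s)$.
\item $W_{s,t}$ and $\wt W_{s,t}$ are centred Gaussian and independent of $\cF_s$, and
\begin{equation}\label{eq:var}
\kappa\sqrt{t-s}\le\operatorname{Var}W_{s,t}(x)=\int_0^{t-s}p_{2r}(0,0)\,dr\le C\sqrt{t-s}.
\end{equation}
\end{itemize}

\begin{lemma}\label{lem:compare}
Let $0\le s\le t\le1$. The following bounds hold at every $x\in\T$.
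\begin{enumerate}
\item[(i)] $\|u_t-u^{n,k}_t-\cE_{0,t}\|_{L^m}+\|u_t-Y_t-\cE_{0,t}\|_{L^m}\le C\Theta$.
\item[(ii)] $\|W_{s,t}-\wt W_{s,t}\|_{L^m}\le Cn^{-\frac12}$ and $\|D_{s,t}-\wt D_{s,t}\|_{L^m}\le C(H(t)+\Theta)(t-s)^{\frac12+\eta}$.
\item[(iii)] $\|u_t-Y_t\|_{L^m}+\|A_{s,t}-\wt A_{s,t}\|_{L^m}\le C(H(t)+\Theta)$.
\item[(iv)] There is $n_0=n_0(c,\eta)$ such that $\operatorname{Var}\wt W_{s,t}\ge\kappa\sqrt{t-s}$ whenever $n\ge n_0$ and $t-s\ge n^{-2+2\eta}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(t',x')$ be $(t,x)$ or $(t_h,x_n)$, and let $K_r$ be the difference of kernels defined in Lemma~\ref{lem:kernel}. By that lemma, the Gaussian variable $\int_s^t\int_\T K_r(y)\,\xi(dy,dr)$ has $L^m$ norm at most $Cn^{-1/2}$, and
\[
\Big|\int_s^t\!\!\int_\T K_r(y)f(Y_r(y))\,dy\,dr\Big|\le CN\int_0^{t-s}(n\sqrt\tau)^{-1+2\eta}\,d\tau\le C\Theta\,(t-s)^{\frac12+\eta}.
\]
For $s=0$, these two integrals and $P_t\psi_0(x)-P^n_{t'}\psi_0(x')$ add up to $u_t(x)-u^{n,k}_{t'}(x')-\cE_{0,t}(x)$. This gives (i). For $(t',x')=(t_h,x_n)$, the two integrals are $W_{s,t}-\wt W_{s,t}$ and $D_{s,t}-\wt D_{s,t}-\cE_{s,t}$. This gives (ii), and (iii) follows from (i) and (ii). In the setting of (iv), we have $\|W_{s,t}-\wt W_{s,t}\|_{L^2}\le Cn^{-\eta/2}(t-s)^{1/4}$, and \eqref{eq:var} concludes.
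\end{proof}

Now cut $f$ at the frequency $\sqrt n$, by setting $f^\flat=\sum_{\lambda\le\sqrt n}f_\lambda$ and $f^\sharp=f-f^\flat$. Then $\cE=\cE^1-\cE^2+\cE^3$, where
\[
\cE^1_{s,t}=D_{s,t}-\cI_{s,t}[f^\flat(u)],\qquad\cE^2_{s,t}=\cI_{s,t}[f^\sharp(Y)],\qquad\cE^3_{s,t}=\cI_{s,t}[f^\flat(u)-f^\flat(Y)].
\]

\begin{proposition}\label{prop:main}
Let $n\ge n_0$. Set $\Lambda=1$ in the sub-critical case and $\Lambda=n^{5\eta}$ in the limit case. For $0\le s<t\le1$ and $x\in\T$,
\begin{align}
\|\cE^1_{s,t}(x)\|_{L^m}&\le C\big(\|b-f\|_{\B_\infty^{-2+\theta}}+\Theta\big)(t-s)^{\frac12+\eta},\label{eq:E1}\\
\|\cE^2_{s,t}(x)\|_{L^m}&\le C\,\Theta\,(t-s)^{\frac12+\eta},\label{eq:E2}\\
\|\cE^3_{s,t}(x)\|_{L^m}&\le C\big(H(t)+\Lambda\Theta\big)(t-s)^{\frac12+2\eta}.\label{eq:E3}
\end{align}
\end{proposition}

These three bounds are proven in Sections~\ref{sec:cont}, \ref{sec:disc} and \ref{sec:comb} respectively.

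\subsection{Proof of Theorem \ref{thm:sharp}}

Let $\Xi=\|b-f\|_{\B_\infty^{-2+\theta}}+\Lambda\Theta$. We claim that $H(1)\le C\Xi$. If $n<n_0$, the bound \eqref{eq:apriori} below gives $H(1)\le C+N\le C\Theta$.

Let $n\ge n_0$, and let $0\le T<T'\le1$ with $T'-T\le\ell_0$. An interval $[s,t]\subset[0,T']$ that contains $T$ can be split at $T$ by \eqref{eq:chen}. Applying Proposition~\ref{prop:main} to intervals inside $[T,T']$, we get
\[
H(T')\le H(T)+C_0\,\ell_0^{\eta}\,H(T')+C\Xi,
\]
where $C_0$ and $C$ do not depend on $\ell_0$. Choose $\ell_0$ such that $C_0\ell_0^\eta=\frac12$. As $H(T')$ is finite, $H(T')\le2H(T)+C\Xi$. The claim follows in $\lceil1/\ell_0\rceil$ steps.

By Lemma~\ref{lem:compare}(i), $\Err(n,k)\le H(1)+C\Theta\le C\Xi$. Since $8\eta\le\theta$, this proves the theorem.\qed

\subsection{Proofs of Theorem \ref{thm:GHR} and Corollary \ref{cor:rate}}

\paragraph{The sub-critical case.}
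Apply Theorem~\ref{thm:sharp} with $\theta=\min\{1+\beta,\frac12\}$, and use $\B_p^{\gamma-1}\hookrightarrow\B_\infty^{\beta-1}\hookrightarrow\B_\infty^{-2+\theta}$. This gives Theorem~\ref{thm:GHR}(a).

\paragraph{The limit case.}
Take $\theta=(1-\vartheta)(\frac12-\varepsilon)$. Since $1-\theta\ge\vartheta$ and $\|b-f\|_{\B^\gamma_p}\le2B$,
\[
\|b-f\|_{\B_\infty^{-2+\theta}}\le\|b-f\|_{\B_\infty^{-2}}^{1-\theta}\,\|b-f\|_{\B_\infty^{-1}}^{\theta}\le C\|b-f\|_{\B_p^{\gamma-1}}^{\vartheta}.
\]
Under \eqref{H2}, the three other terms in Theorem~\ref{thm:sharp} are at most $Cn^{-\frac12+\varepsilon+\theta}=Cn^{(-\frac12+\varepsilon)\vartheta}$. Hence
\[
\Err(n,k)\le C\big(\|b-b^k\|_{\B_p^{\gamma-1}}+n^{-\frac12+\varepsilon}\big)^{\vartheta},
\]
which implies Theorem~\ref{thm:GHR}(b).\qed

\paragraph{Proof of Corollary \ref{cor:rate}.}
Let $f=G_{1/n}b$. By \eqref{eq:bernstein} and \eqref{eq:damping}, $\|f_\lambda\|_\infty\le C\lambda e^{-\kappa\lambda^2/n}$ and $\|(b-f)_\lambda\|_\infty\le C\lambda\min\{1,\lambda^2/n\}$. Hence $N\le C\sqrt n$, $L\le Cn$ and $\|b-f\|_{\B_\infty^{-2+\theta}}\le Cn^{-(1-\theta)/2}$. Insert these bounds in Theorem~\ref{thm:sharp}.\qed

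\section{Regularisation by the Ornstein-Uhlenbeck process, and bound on $\cE^1$}\label{sec:cont}

Let $R(\ell)$ be the supremum in \eqref{eq:class} restricted to $t-s\le\ell$.

\begin{lemma}\label{lem:linear}
Let $a\in[1,2)$ and let $\varphi$ be bounded and continuous. For $0\le s<t\le1$ and $\ell=t-s$, with $C=C(a,m)$,
\[
\sup_{x\in\T}\|\cI_{s,t}[\varphi(u)](x)\|_{L^m|s}\le C\|\varphi\|_{\B_\infty^{-a}}\,\ell^{1-\frac a4}\big(1+R(\ell)\,\ell^{\frac12}\big).
\]
\end{lemma}

\begin{proof}
Assume that $\|\varphi\|_{\B^{-a}_\infty}=1$, so that $\|\varphi_\lambda\|_\infty\le\lambda^a$. The partial sums of $\sum_\lambda\varphi_\lambda$ converge to $\varphi$ pointwise and boundedly, so we may estimate each block and sum. Set $\mu=\lambda\ell^{1/4}$. The blocks with $\mu\le1$ contribute at most $\ell\sum_{\mu\le1}\lambda^a\le C\ell^{1-a/4}$.

For $\mu>1$, take $\delta=\ell\mu^{-2-a}$ and $r\in[s+\delta,t]$. Write $u_r(y)=A+W+D$ for the decomposition from time $r-\delta$. By \eqref{eq:damping} and \eqref{eq:var},
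\[
|\EE^{r-\delta}\varphi_\lambda(u_r(y))|\le\|G_{\operatorname{Var}W}\,\varphi_\lambda\|_\infty+\|\varphi_\lambda'\|_\infty\,\EE^{r-\delta}|D|
\le C\lambda^a\big(e^{-\kappa\lambda^2\sqrt\delta}+\lambda R(\ell)\,\delta^{\frac34}\big).
\]
Lemma~\ref{lem:lag} then gives
\begin{align*}
\|\cI_{s,t}[\varphi_\lambda(u)](x)\|_{L^m|s}
&\le C\lambda^a\Big(\sqrt{\delta\ell}+\ell e^{-\kappa\lambda^2\sqrt\delta}+\ell\lambda R(\ell)\,\delta^{\frac34}\Big)\\
&=C\ell^{1-\frac a4}\Big(\mu^{-\frac{2-a}2}+\mu^ae^{-\kappa\mu^{(2-a)/2}}+R(\ell)\,\ell^{\frac12}\mu^{-\frac{2-a}4}\Big).
\end{align*}
Since $a<2$, this is summable over the geometric sequence of values $\mu>1$.
\end{proof}

By Definition~\ref{def:sol}, $\cI_{s,t}[b^j(u)](x)\to D_{s,t}(x)$ in probability as $j\to\infty$. Lemma~\ref{lem:linear} with $a=1$ and $\varphi=b^j$, and Fatou's lemma, give $R(\ell)\le C(1+R(\ell)\ell^{1/2})$. As $R(\ell)$ is finite, $R(\ell_1)\le2C$ for $\ell_1=1\wedge(2C)^{-2}$. By \eqref{eq:chen}, the bound extends to all intervals:
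\begin{equation}\label{eq:apriori}
\|D_{s,t}(x)\|_{L^m|s}\le C(t-s)^{\frac34}.
\end{equation}
Thus the supremum in \eqref{eq:class} is controlled by the parameters of the theorem.

\begin{proof}[Proof of \eqref{eq:E1}]
Apply Lemma~\ref{lem:linear} with $a=2-4\eta$ and $\varphi=b^j-f^\flat$. Since $b^j\to b$ in $\B_\infty^{-2+4\eta}$, Fatou's lemma and \eqref{eq:apriori} yield
\[
\|\cE^1_{s,t}(x)\|_{L^m}\le C\|b-f^\flat\|_{\B_\infty^{-2+4\eta}}(t-s)^{\frac12+\eta}.
\]
Now $b-f^\flat=(b-f)+f^\sharp$ and $4\eta\le\theta$. The block $(f^\sharp)_\lambda$ vanishes for $\lambda\le\sqrt n/2$, and is at most $C\lambda$ otherwise. Hence $\|f^\sharp\|_{\B_\infty^{-2+4\eta}}\le Cn^{-\frac12+2\eta}\le C\Theta$.
\end{proof}

\section{Regularisation by the discrete Ornstein-Uhlenbeck process, and bound on $\cE^2$}\label{sec:disc}

\begin{proof}[Proof of \eqref{eq:E2}]
Since $f^\flat$ is the convolution of $f$ with a kernel bounded in $L^1(\R)$, we have $\|f^\sharp\|_\infty\le CN$ and $\|(f^\sharp)'\|_\infty\le CL$. Take $\delta=n^{-2+2\eta}$ and $r\in[s+\delta,t]$. Write $Y_r(y)=\wt A+\wt W+\wt D$ for the decomposition from time $r-\delta$.

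For $\lambda>\sqrt n$ we have $\lambda^2\sqrt\delta\ge\lambda^{2\eta}$. Hence Lemma~\ref{lem:compare}(iv), \eqref{eq:damping} and \eqref{eq:blocks} give
\[
|\EE^{r-\delta}f^\sharp(Y_r(y))|\le\|G_{\operatorname{Var}\wt W}f^\sharp\|_\infty+CL\,\EE^{r-\delta}|\wt D|
\le C\sum_{\lambda>\sqrt n}\lambda e^{-\kappa\lambda^{2\eta}}+CLN\delta\le C\Theta.
\]
Moreover $\delta^{\frac12-\eta}\|f^\sharp\|_\infty\le CNn^{-1+3\eta}\le C\Theta$. Lemma~\ref{lem:lag}, with $\alpha=\eta$ in \eqref{eq:interp}, concludes.
\end{proof}

\section{Combined regularisation, and bound on $\cE^3$}\label{sec:comb}

Fix $\lambda\le\sqrt n$.

\subsection{A weighted bound on the error}

Let $M\varphi(z)=\sup_{y\in\R}\int_0^1|\varphi(z+\tau y)|\,d\tau$ be the maximal function of $\varphi$, and set
\[
w=\lambda^{-2}M(f_\lambda')+\lambda^{-3}M(f_\lambda'').
\]
By definition, for all $z,z'\in\R$,
\begin{equation}\label{eq:mvt}
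|f_\lambda(z)-f_\lambda(z')|\le\lambda^2w(z)|z-z'|,\qquad|f'_\lambda(z)-f'_\lambda(z')|\le\lambda^3w(z)|z-z'|.
\end{equation}
The function $M\varphi$ is a supremum of $\|\varphi'\|_\infty$-Lipschitz functions. By the Hardy-Littlewood inequality, $M$ is bounded on $L^q(\R)$ for $q\in(1,\infty]$. Hence \eqref{eq:bernstein} gives, with $q=p\vee m$,
\begin{equation}\label{eq:w}
\|w\|_\infty\le C\lambda^{-1-\beta},\qquad\|w\|_{L^q(\R)}\le C\lambda^{-1-\beta-\frac1q},\qquad|w(z)-w(z')|\le C\lambda|z-z'|.
\end{equation}
The next lemma is the only place where the limit case needs its own argument.

\begin{lemma}\label{lem:weight}
For $r\in[0,1]$, at every $y\in\T$,
\[
\|w(u_r)(u_r-Y_r)\|_{L^m}\le C\big(\lambda^{-\rho}H(r)+\lambda^{-1-\beta}\Theta\big).
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:compare}(i) and \eqref{eq:w}, it suffices to prove that $\|w(u_r)\,\cE_{0,r}\|_{L^m}\le C\lambda^{-\rho}H(r)$.

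\emph{In the sub-critical case}, this follows from $\|w\|_\infty\le C\lambda^{-\rho}$.

\emph{In the limit case}, $q<\infty$, $\rho=\frac1{2q}$ and $\|w\|_\infty\le C$. Let $\sigma=(r-\lambda^{-2})\vee0$ and write $\cE_{0,r}=P_{r-\sigma}\cE_{0,\sigma}+\cE_{\sigma,r}$. The second term has $L^m$ norm at most $\lambda^{-1}H(r)$, which suffices. The first term vanishes if $\sigma=0$. Otherwise it is $\cF_\sigma$-measurable with $L^m$ norm at most $H(r)$, so it remains to show that $\|w(u_r)\|_{L^m|\sigma}\le C\lambda^{-\rho}$ when $r-\sigma=\lambda^{-2}$.

By \eqref{eq:var}, the density of $W_{\sigma,r}$ is at most $C\lambda^{1/2}$. Therefore
\[
\EE^\sigma w(A_{\sigma,r}+W_{\sigma,r})^q\le C\lambda^{\frac12}\|w\|_{L^q(\R)}^q\le C\lambda^{-\frac12}.
\]
Using $m\le q$, the Lipschitz bound in \eqref{eq:w} and \eqref{eq:apriori}, we obtain
\[
\|w(u_r)\|_{L^m|\sigma}\le C\lambda^{-\frac1{2q}}+C\lambda\|D_{\sigma,r}\|_{L^m|\sigma}\le C\lambda^{-\frac1{2q}}+C\lambda^{-\frac12}\le C\lambda^{-\rho}.\qedhere
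\]
\end{proof}

\subsection{Bound on $\cE^3$}

\begin{proof}[Proof of \eqref{eq:E3}]
We apply Lemma~\ref{lem:lag} to $V_r=f_\lambda(u_r)-f_\lambda(Y_r)$ with the lag
\[
\delta=\lambda^{-4+4\eta}\ge n^{-2+2\eta}.
\]
Set $\bar H=H(t)+\Theta$ and $J=\lambda^{-\rho}H(t)+\lambda^{-1-\beta}\Theta$. By \eqref{eq:mvt} and Lemma~\ref{lem:weight},
\begin{equation}\label{eq:V1}
\|V_r(y)\|_{L^m}\le C\lambda^2J\qquad\text{for }r\le t.
\end{equation}
We now show that
\begin{equation}\label{eq:V2}
\|\EE^{r-\delta}V_r(y)\|_{L^m}\le C\big(\lambda^{3\eta}J+\lambda^{-\eta}\bar H\big)\qquad\text{for }r\in[s+\delta,t].
\end{equation}
Let $\sigma=r-\delta$. Dropping $r$ and $y$, write $u=A+W+D$ and $Y=\wt A+\wt W+\wt D$ for the decompositions from time $\sigma$. Then $V=I_1+I_2+I_3$, where
\begin{align*}
I_1&=f_\lambda(A+W)-f_\lambda(\wt A+\wt W),\\
I_2&=f_\lambda(Y-\wt D)-f_\lambda(Y-D),\\
I_3&=f_\lambda(u)-f_\lambda(u-D)-f_\lambda(Y)+f_\lambda(Y-D).
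\end{align*}

\paragraph{Bound on $I_1$.}
Let $Q$ and $\wt Q$ be the variances of $W$ and $\wt W$, so that $\EE^\sigma I_1=G_Qf_\lambda(A)-G_{\wt Q}f_\lambda(\wt A)$. By \eqref{eq:var} and Lemma~\ref{lem:compare}(ii) and (iv), $|Q-\wt Q|\le Cn^{-1/2}$ and $\lambda^2(Q\wedge\wt Q)\ge\kappa\lambda^2\sqrt\delta=\kappa\lambda^{2\eta}$. Since $\partial_QG_Qf_\lambda=\frac12G_Qf_\lambda''$, the mean value theorem, \eqref{eq:damping}, \eqref{eq:blocks} and Lemma~\ref{lem:compare}(iii) give
\[
\|\EE^\sigma I_1\|_{L^m}\le C\lambda^3e^{-\kappa\lambda^{2\eta}}\big(\|A-\wt A\|_{L^m}+n^{-\frac12}\big)\le C\lambda^{-\eta}\bar H.
\]

\paragraph{Bound on $I_2$.}
By $\|f_\lambda'\|_\infty\le C\lambda^2$ and Lemma~\ref{lem:compare}(ii),
\[
\|\EE^\sigma I_2\|_{L^m}\le C\lambda^2\delta^{\frac12+\eta}\bar H=C\lambda^{-2\eta+4\eta^2}\bar H\le C\lambda^{-\eta}\bar H.
\]

\paragraph{Bound on $I_3$.}
By \eqref{eq:mvt} and the Lipschitz bound on $w$,
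\[
|I_3|=\Big|D\int_0^1\big(f_\lambda'(u-\tau D)-f_\lambda'(Y-\tau D)\big)\,d\tau\Big|\le C\lambda^3|D|\,\big(w(u)+\lambda|D|\big)\,|u-Y|.
\]
By \eqref{eq:apriori}, $\|D\|_{L^4|\sigma}\le C\delta^{3/4}$. The conditional Cauchy-Schwarz and Jensen inequalities thus give
\begin{align*}
\|\EE^\sigma I_3\|_{L^m}&\le C\lambda^3\delta^{\frac34}\|w(u)(u-Y)\|_{L^m}+C\lambda^4\delta^{\frac32}\|u-Y\|_{L^m}\\
&\le C\lambda^{3\eta}J+C\lambda^{-2+6\eta}\bar H,
\end{align*}
by Lemmas~\ref{lem:weight} and \ref{lem:compare}(iii). The three bounds together prove \eqref{eq:V2}.

\paragraph{Conclusion.}
Insert \eqref{eq:V1} and \eqref{eq:V2} in Lemma~\ref{lem:lag}, with $\alpha=2\eta$ in \eqref{eq:interp}. Since $\lambda^2\delta^{\frac12-2\eta}\le\lambda^{10\eta}$ and $\rho\ge11\eta$,
\begin{align*}
\|\cI_{s,t}[V](x)\|_{L^m}&\le C\big(\lambda^{10\eta}J+\lambda^{-\eta}\bar H\big)(t-s)^{\frac12+2\eta}\\
&\le C\big(\lambda^{-\eta}\bar H+\lambda^{10\eta-1-\beta}\Theta\big)(t-s)^{\frac12+2\eta}.
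\end{align*}
Sum over $\lambda\le\sqrt n$. The exponent $10\eta-1-\beta$ is at most $-\eta$ in the sub-critical case and equals $10\eta$ in the limit case. In both cases $\sum_{\lambda\le\sqrt n}\lambda^{10\eta-1-\beta}\le C\Lambda$, and \eqref{eq:E3} follows.
\end{proof}

\appendix
\section{General lemmas and estimates}\label{app}

\subsection{Conditioning at a fixed lag}

\begin{lemma}\label{lem:lag}
Let $V$ be a bounded, measurable and adapted field. Let $0\le s<t\le1$, $\ell=t-s$, $\delta>0$ and $m\ge2$, and let $\|\cdot\|$ be either $\|\cdot\|_{L^m}$ or $\|\cdot\|_{L^m|s}$. Then, with $C=C(m)$ and $\sup\emptyset=0$, for all $x\in\T$,
\[
\|\cI_{s,t}[V](x)\|\le C\big(\ell\wedge\sqrt{\delta\ell}\big)\sup_{r\in[s,t],\,y\in\T}\|V_r(y)\|+\ell\sup_{r\in[s+\delta,t],\,y\in\T}\|\EE^{r-\delta}V_r(y)\|.
\]
\end{lemma}

This lemma is used together with the elementary inequality
\begin{equation}\label{eq:interp}
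\ell\wedge\sqrt{\delta\ell}\le\ell^{\frac12+\alpha}\delta^{\frac12-\alpha},\qquad\alpha\in[0,\tfrac12].
\end{equation}

\begin{proof}
Call the two suprema $\Gamma_1$ and $\Gamma_2$, and let $Z_r=P_{t-r}V_r(x)$. By Minkowski's inequality, $\|Z_r\|\le\Gamma_1$ for $r\in[s,t]$ and $\|\EE^{r-\delta}Z_r\|\le\Gamma_2$ for $r\in[s+\delta,t]$. This settles the case $\ell\le\delta$.

Let $\ell>\delta$. For $\tau\in[0,\delta)$, let $r_i=s+\tau+i\delta$, $i\ge0$, range over the points of this form in $[s,t]$. Then $\int_s^tZ_r\,dr=\int_0^\delta\sum_iZ_{r_i}\,d\tau$, and
\[
\sum_{i\ge0}Z_{r_i}=Z_{r_0}+\sum_{i\ge1}\big(Z_{r_i}-\EE^{r_{i-1}}Z_{r_i}\big)+\sum_{i\ge1}\EE^{r_{i-1}}Z_{r_i}.
\]
Each sum on the right has at most $\ell/\delta$ terms. The first consists of martingale differences, under $\PP$ and also under $\PP(\cdot\,|F)$ for $F\in\cF_s$. Martingale differences satisfy Burkholder's inequality $\|\sum_id_i\|_{L^m}^2\le C\sum_i\|d_i\|_{L^m}^2$. Hence $\|\sum_iZ_{r_i}\|\le C\sqrt{\ell/\delta}\,\Gamma_1+(\ell/\delta)\Gamma_2$. Integrate over $\tau$.
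\end{proof}

\subsection{Continuous and discrete heat kernels}

Related estimates can be found in \cite[Section 2.2]{BDG}.

\begin{lemma}\label{lem:kernel}
Let $(t,x)\in[0,1]\times\T$ and let $(t',x')$ be $(t,x)$ or $(t_h,x_n)$. For $0\le r<t$, set
\[
K_r(y)=p_{t-r}(x,y)-\mathbf 1_{r<t'}\,p^n_{(t'-r)_h}(x',y).
\]
Then
\[
\|K_r\|_{L^1(\T)}\le C\min\Big\{1,\frac1{n\sqrt{t-r}}\Big\},\qquad
\int_0^t\|K_r\|^2_{L^2(\T)}\,dr\le\frac Cn,\qquad
|P_t\psi_0(x)-P^n_{t'}\psi_0(x')|\le Cn^{-\frac12+\varepsilon}.
\]
\end{lemma}

\begin{proof}
The walk $S$ is symmetric and aperiodic, with bounded steps of variance $2c$. The local central limit theorem \cite[Theorem 2.1.1]{LL} implies
\[
\Big|\PP(S_i=j)-\frac{e^{-j^2/(4ci)}}{\sqrt{4\pi ci}}\Big|\le\frac C{i+j^2},\qquad i\ge1,\ j\in\Z.
\]
Let $g(\tau,z)=(4\pi\tau)^{-1/2}e^{-z^2/(4\tau)}$. With $\tau=ih$ and $z=j/(2n)$, this reads
\[
|2n\,\PP(S_i=j)-g(\tau,z)|\le\frac{C}{n(\tau+z^2)}.
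\]
For $\tau\ge h$, the quantity $h|\partial_\tau g|+n^{-1}|\partial_zg|$ obeys the same bound. So we may move $\tau$ by $O(h)$ and $z$ by $O(1/n)$, as long as $\tau$ stays above $h$. Periodising and interpolating, we get
\begin{equation}\label{eq:lclt}
|p_\tau(x,y)-p^n_{\tau'}(x',y)|\le\frac C{n(\tau+|x-y|^2)}\qquad\text{if }4h\le\tau\le1,\ |\tau-\tau'|\le2h,
\end{equation}
where $|x-y|$ is the distance on $\T$.

If $\tau=t-r\ge4h$, then \eqref{eq:lclt} applies to $K_r$ and gives $\|K_r\|_{L^1}\le Cn^{-1}\tau^{-1/2}$ and $\|K_r\|^2_{L^2}\le Cn^{-2}\tau^{-3/2}$. For every $\tau$, we also have $\|K_r\|_{L^1}\le2$ and $\|K_r\|^2_{L^2}\le C(\tau^{-1/2}+n)$. The first two claims follow.

For the last claim, let $\alpha=\frac12-\varepsilon$. Replacing $\psi_0(y_n)$ by $\psi_0(y)$ in $P^n_{t'}\psi_0$ costs $Cn^{-\alpha}$. Both kernels have mass one, so we may subtract $\psi_0(x)$ from $\psi_0$, and it remains to bound
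\[
\int_\T|p_t(x,y)-p^n_{t'}(x',y)|\,|x-y|^\alpha\,dy.
\]
For $t\ge4h$, \eqref{eq:lclt} bounds this by $Cn^{-1}t^{(\alpha-1)/2}\le Cn^{-\alpha}$. For $t<4h$, the mean of $|x-y|$ under each kernel (a Dirac mass for $p_0$) is at most $C/n$, and Jensen's inequality concludes.
\end{proof}

\end{document}
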